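\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{pbm}[thm]{Problem}

\newcommand{\af}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\gm}{\gamma}
\newcommand{\dt}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\sm}{\sigma}
\newcommand{\ph}{\varphi}
\newcommand{\cZ}{{\mathcal{Z}}}
\newcommand{\cC}{{\mathcal{C}}}
\newcommand{\cE}{{\mathcal{E}}}
\newcommand{\id}{{\operatorname{id}}}
\newcommand{\tr}{{\operatorname{tr}}}
\newcommand{\Tr}{{\operatorname{Tr}}}
\newcommand{\Aut}{{\operatorname{Aut}}}
\newcommand{\T}{{\operatorname{T}}}
\newcommand{\re}{{\operatorname{Re}}}

\title[$\cZ$-stable fixed point algebras]{Compact Group Actions with $\cZ$-Stable Fixed Point Algebras}
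\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that an action of a second countable compact group on a separable exact C*-algebra absorbs the trivial action on the Jiang-Su algebra $\cZ$ if and only if its fixed point algebra is $\cZ$-stable, and if and only if its crossed product is $\cZ$-stable. The action is arbitrary: it need not have any kind of Rokhlin property, or even be saturated. None of the algebras is assumed to be simple, unital, or nuclear. We deduce an equivariant Toms-Winter theorem for compact groups, equivariant $\cZ$-stability of actions with the tracial Rokhlin property with comparison on nuclear $\cZ$-stable algebras, and $\cZ$-stability of separable Cuntz-Pimsner algebras with exact $\cZ$-stable coefficients.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{S_Intro}

A C*-algebra $A$ is $\cZ$-stable if $A \cong A \otimes \cZ$, where $\cZ$ is the algebra of Jiang and Su~\cite{JS}. This is the regularity condition under which simple nuclear C*-algebras are classified. The corresponding condition for a group action~$\af$ is {\emph{equivariant $\cZ$-stability}}, which asks that $\af$ be cocycle conjugate to $\af \otimes \id_{\cZ}$. The actions $\af$ and $\af \otimes \id_{\cZ}$ cannot be told apart by equivariant KK-theory and traces. A classification of actions by such invariants, as in~\cite{GS}, therefore has to assume or to prove this condition.

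For countable discrete amenable groups, Szab\'{o} conjectured in~\cite{Sz3} that every action on a simple separable nuclear $\cZ$-stable algebra is equivariantly $\cZ$-stable. After partial results in \cite{MS2}, \cite{Sz3}, \cite{GHV}, and~\cite{SW}, among others, the unital stably finite case was recently settled in~\cite{OA1}. See also~\cite{Ga}. Criteria in terms of central sequences are given in~\cite{Sz1} for locally compact groups, in~\cite{Sa} for inclusions, and in~\cite{EGJ} for tensor categories.

The analog of the conjecture for compact groups is false. The gauge action of the circle on the CAR algebra has a fixed point algebra with characters (see~\cite{Sz2}), and Hirshberg~\cite{Hi} constructed a circle action on a classifiable algebra whose crossed product is simple and not $\cZ$-stable. Positive results have relied on freeness conditions. Hirshberg and Winter~\cite{HW} showed that $\cZ$-stability passes to crossed products by Rokhlin actions, and Gardella and Lupini~\cite{GL} obtained equivariant $\cZ$-stability from finite Rokhlin dimension with commuting towers. Mohammadkarimi and Phillips~\cite{MP} introduced the less restrictive tracial Rokhlin property with comparison. They proved that under this hypothesis $\cZ$-stability passes from a simple unital nuclear algebra to the fixed point algebra and the crossed product. Izumi~\cite{Iz} proved that a faithful minimal action whose fixed point algebra is a Kirchberg algebra is isometrically shift-absorbing in the sense of~\cite{GS}.

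In both counterexamples above, the fixed point algebra fails to be $\cZ$-stable. Our main result is that, for exact C*-algebras, nothing else can go wrong.

\begin{thm}\label{T_Main}
Let $A$ be a separable exact C*-algebra, let $G$ be a second countable compact group, and let $\af \colon G \to \Aut (A)$ be an action. The following are equivalent.
\begin{enumerate}
\item\label{M_Fix} $A^{\af}$ is $\cZ$-stable.
\item\label{M_CP} $C^* (G, A, \af)$ is $\cZ$-stable.
\item\label{M_Eq} $\af$ is conjugate to $\af \otimes \id_{\cZ}$.
\end{enumerate}
\end{thm}

In particular, $A$ is $\cZ$-stable whenever $A^{\af}$ is. It matters that simplicity is not assumed, since even product type actions of connected groups often have fixed point algebras with many ideals. Exactness is used only in Lemma~\ref{L_HT}. We have not been able to remove it.

The problem is to turn central sequences of $A^{\af}$ into sequences in $A^{\af}$ which are central in~$A$. As in the work of Matui and Sato (\cite{MS1}, \cite{MS2}), we first solve the problem modulo traces and then absorb what is left over. Their second step depends on excision in a simple nuclear algebra, which is not available here. There is a further difficulty when $G$ is not abelian. The dual coaction then does not preserve central sequences (compare~\cite{EGJ}). It gives only completely positive maps on the central sequence algebra, and there is no reason for these to take traces to traces.

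We use two devices. The first is that the average of all products of consecutive terms in a long sequence of contractions has almost positive real part. Combined with the polynomial growth of the dual of a compact Lie group, this yields averages over the dual which are almost invariant relative to their own size (Proposition~\ref{P_Int}). Deducing almost invariance from positivity of coefficients is an idea which goes back to Godement~\cite{Go}. The second device is that the dual coaction can create only a bounded amount of entanglement between a central sequence and a much faster one (Lemma~\ref{L_Dec}). This rests on the Pimsner-Popa inequality~\cite{PP}. Generic operators on a tensor product are highly entangled, as in~\cite{HLW}, so they have mean nearly zero in all the states we meet, and a central limit argument becomes possible.

Section~\ref{S_CS} sets up the central sequence algebras, and Section~\ref{S_Av} contains the averaging estimates. Section~\ref{S_Cmp} deals with comparison. In Section~\ref{S_Tr} we solve the problem modulo traces, and in Section~\ref{S_Pf} we prove Theorem~\ref{T_Main}. Consequences and open problems are in Section~\ref{S_App}.

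We finish this section with conventions and quoted results. A representation of $G$ is always continuous, unitary, and finite dimensional. For a representation $\pi$ on~$H_{\pi}$, we set $d_{\pi} = \dim (H_{\pi})$ and $M_{\pi} = B (H_{\pi})$. We write $\Tr$ and $\tr$ for the usual and normalized traces on a matrix algebra, and for the corresponding slice maps. We abbreviate completely positive contractive to c.p.c. For order zero maps and their functional calculus, see~\cite{WZ}. A contraction $z$ with $z^2 = 0$ determines a c.p.c.\ order zero map $\psi$ on $M_2$ with $\psi (e_{1, 2}) = z$ and $\psi (1)^2 = z^* z + z z^*$. The Cuntz class of $a$ is written $[a]$, the tracial state on $\cZ$ is $\tau_{\cZ}$, and $Z_{k, k + 1} \subseteq C ([0, 1], M_k \otimes M_{k + 1})$ is the dimension drop algebra.

\begin{thm}\label{T_Z}
The following hold.
\begin{enumerate}
\item\label{Z_Perm} (\cite{TW}, Sections 3 and~4.) For separable C*-algebras, $\cZ$-stability is preserved by stable isomorphism, hereditary subalgebras, quotients, extensions, and countable direct limits.
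\item\label{Z_AU} (\cite{Ro}, Theorem~4.5.) In a $\cZ$-stable C*-algebra, $(k + 1) [a] \leq k [b]$ implies $[a] \leq [b]$.
\item\label{Z_Emb} (\cite{JS}; \cite{Ro}, Section~2.) For every $k$, there is a unital embedding of $Z_{k, k + 1}$ in $\cZ$ for which $\tau_{\cZ}$ restricts to Lebesgue measure on the center.
\item\label{Z_RW} (\cite{RW}, Proposition~5.1.) If $D$ is unital and $\Phi \colon M_2 \to D$ is a c.p.c.\ order zero map with $1 - \Phi (1) \precsim (\Phi (e_{1, 1}) - \ep)_{+}$ for some $\ep > 0$, then there is a unital homomorphism $Z_{2, 3} \to D$.
\item\label{Z_DT} (\cite{DT}.) The infinite tensor power of $Z_{2, 3}$ contains $\cZ$ unitally.
\end{enumerate}
\end{thm}

\section{Central sequences and the dual coaction}\label{S_CS}

Until the proof of Theorem~\ref{T_Main} is complete, $A \neq 0$, $G$, and $\af$ are as in that theorem, and $B = A^{\af}$ is $\cZ$-stable. The dual coaction is defined on the crossed product, about which we know nothing outside the ideal generated by~$B$. We therefore use two central sequence algebras.

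\begin{ntn}\label{N_Basic}
Let $G$ act on ${\widetilde{A}} = A \otimes K (L^2 (G))$ by the tensor product of $\af$ and conjugation by the right regular representation. Let $C$ be the fixed point algebra. It is separable and exact, and is isomorphic to $C^* (G, A, \af)$. If $q$ is the projection onto the constant functions, then $q {\widetilde{A}} q = A$ and $q C q = B$. Set $C^{+} = C + {\mathbb{C}} 1 \subseteq M ({\widetilde{A}})$.

Regard a representation $\pi$ as a unitary $u_{\pi} \in M_{\pi} \otimes C (G) \subseteq M_{\pi} \otimes M ({\widetilde{A}})$. The formula $\dt_{\pi} (c) = u_{\pi} (1 \otimes c) u_{\pi}^*$ defines a unital homomorphism $C^{+} \to M_{\pi} \otimes C^{+}$. For representations $\rho$ and $\pi$, and an intertwiner $V \colon H_{\rho} \to H_{\pi}$, we have
\begin{equation}\label{Eq_Coact}
(\id \otimes \dt_{\pi}) \circ \dt_{\rho} = \dt_{\rho \otimes \pi}
\qquad \text{and} \qquad
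(V \otimes 1) \dt_{\rho} (c) = \dt_{\pi} (c) (V \otimes 1).
\end{equation}
Fix a free ultrafilter $\omega$, and extend these maps to the ultrapower $\cC = (C^{+})_{\omega}$. Define
\[
\nabla_{\pi} x = \dt_{\pi} (x) - 1 \otimes x, \qquad
P_{\pi} = \tr \circ \dt_{\pi}, \qquad
\Gamma_{\pi} (x, y) = \tr \big( (\nabla_{\pi} x)^* \nabla_{\pi} y \big),
\]
and $\Gamma_{\pi} (x) = \Gamma_{\pi} (x, x)$. Set
\[
N = \cC \cap C', \qquad
N^{\dt} = \{ x \in N \colon \nabla_{\pi} x = 0 \text{ for all } \pi \}, \qquad
F = N / \{ x \in N \colon x B = 0 \}.
\]
Let $r \colon N \to F$ be the quotient map. We regard the set $\T (F)$ of tracial states on $F$, which may be empty, as a set of traces on~$N$. Set $\| x \|_2 = \sup_{\tau \in \T (F)} \tau (x^* x)^{1/2}$, with $\sup \varnothing = 0$, and set $J = \{ x \in N \colon \| x \|_2 = 0 \}$.

A C*-subalgebra $S \subseteq \cC$ is {\emph{admissible}} if it is separable, contains $C^{+}$, and satisfies $\dt_{\pi} (S) \subseteq M_{\pi} \otimes S$ for all~$\pi$. Every separable subset of $\cC$ is contained in an admissible subalgebra.
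\end{ntn}

Our goal is a unital homomorphism $\cZ \to r (N^{\dt})$. The hypothesis gives one into~$F$.

\begin{lem}\label{L_Iota}
There is a c.p.c.\ order zero map $\iota \colon \cZ \to N$ such that $r \circ \iota$ is a unital homomorphism.
\end{lem}

\begin{proof}
The ideal $I$ of $C$ generated by $B$ is stably isomorphic to~$B$, so is $\cZ$-stable. Thus there are unital homomorphisms $\ph_k \colon \cZ \to M (I)$ which asymptotically commute with~$I$. Let $(e_k)$ be an approximate identity for $I$ which is quasicentral in~$C$. After passing to a subsequence of $(\ph_k)$, we have $\| [\ph_k (z), c e_k] \| \to 0$ for all $z \in \cZ$ and $c \in C^{+}$. Let $\iota (z)$ be the class of $\big( e_k^{1/2} \ph_k (z) e_k^{1/2} \big)_k$.
\end{proof}

\begin{lem}\label{L_PT}
Let $\pi$ be a representation and let $S$ be admissible.
\begin{enumerate}
\item\label{PT_Comm} If $Y \in M_{\pi} \otimes \cC$ commutes with $\dt_{\pi} (S)$, then $\tr (Y)$ commutes with~$S$. In particular, $P_{\pi} (\cC \cap S') \subseteq \cC \cap S'$ and $P_{\pi} (N) \subseteq N$.
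\item\label{PT_PP} The map $Y \mapsto d_{\pi}^2 (1 \otimes \tr (Y)) - Y$ is completely positive.
\end{enumerate}
\end{lem}

\begin{proof}
Let $V \colon {\mathbb{C}} \to H_{\overline{\pi}} \otimes H_{\pi}$ be the standard isometric intertwiner. For $c \in S$, by~(\ref{Eq_Coact}), the element $\dt_{\overline{\pi} \otimes \pi} (c)$ commutes with $1 \otimes Y$ and satisfies $\dt_{\overline{\pi} \otimes \pi} (c) V = V c$. Since $\tr (Y) = V^* (1 \otimes Y) V$, part~(\ref{PT_Comm}) follows. For~(\ref{PT_PP}), $1 \otimes \tr (Y)$ is the average of the conjugates of $Y$ by the $d_{\pi}^2$ Weyl unitaries, one of which is~$1$.
\end{proof}

\begin{lem}\label{L_Copy}
Let $D$ and $S$ be admissible. There is a unital homomorphism $\kappa \colon D \to \cC$ which is the identity on~$C$, commutes with every $\dt_{\pi}$, and satisfies $\kappa (D \cap N) \subseteq S'$.
\end{lem}

\begin{proof}
Choose a countable dense ${\mathbb{Q}} [i]$-*-subalgebra $D_0$ of $D$ which is closed under taking matrix entries of the $\dt_{\pi}$, for $\pi$ irreducible, and which contains dense subsets of $C^{+}$ and of $D \cap N$. Represent each $x \in D_0$ by a sequence $(x_m)$, constant if $x \in C^{+}$, and represent a dense sequence in~$S$ in the same way. Enumerate the algebraic relations and norm bounds in $D_0$, including those involving the~$\dt_{\pi}$. For each $k$, choose $m (k)$ so that the first $k$ of them hold to within $1/k$ in coordinate $m (k)$, and so that, for the first $k$ elements $x$ of $D_0 \cap N$, the element $x_{m (k)}$ commutes to within $1/k$ with the $k$th coordinates of the first $k$ elements chosen from~$S$. Set $\kappa (x) = (x_{m (k)})_k$ and extend by continuity.
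\end{proof}

For $x \in D \cap N$, we call $\kappa (x)$ a {\emph{copy of $x$ after~$S$}}. It commutes with all matrix entries of elements of $M_{\pi} \otimes S$. The map $\kappa$ preserves $N^{\dt}$ and the kernel of~$r$. Repeating the construction gives admissible algebras $S_0 \subseteq S_1 \subseteq \cdots$ and maps $\kappa_j \colon D \to S_j$ with $\kappa_j (D \cap N) \subseteq S_{j - 1}'$. We call the elements $x_j = \kappa_j (x)$ {\emph{successive copies}} of~$x$. When several elements are copied together, the same maps are used for all of them.

\begin{rmk}\label{R_Large}
We always take $D$ to contain everything constructed so far, and large enough for the following to hold. Elements known to be full in $F$ are full in $r (D \cap N)$, and inequalities $\tau (a) \leq 0$ known for all $\tau \in \T (F)$ hold for all tracial states on $r (D \cap N)$. The latter can be arranged by weak* compactness. This has three consequences.
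\begin{enumerate}
\item\label{Lg_Full} A product of successive copies of a positive element which is full in $F$ is full in~$F$.
\item\label{Lg_Cond} For $a$ as above, $\tau (\kappa (a) b) \leq 0$ for all $\tau \in \T (F)$ and $b \in (S \cap N)_{+}$.
\item\label{Lg_Prod} On the algebra generated by the $\kappa_j (D \cap N)$, every $\tau \in \T (F)$ is in the closed convex hull of the product traces whose factors satisfy the known inequalities.
\end{enumerate}
For~(\ref{Lg_Prod}), recall that an extreme trace on an algebra generated by commuting unital subalgebras is the product of its restrictions.
\end{rmk}

By the {\emph{diagonal argument}} we mean the following standard fact. Suppose bounded sequences in $N$ asymptotically satisfy countably many norm relations, each either in $N$ or in~$F$. Then there are elements of $N$ which satisfy the relations exactly. A sequence $(x_k)$ with $\| \nabla_{\pi} x_k \| \to 0$ for all $\pi$ gives an element of $N^{\dt}$. Relations in $F$ are allowed because $\| r (x) \| = \sup_j \| x b_j \|$ for an approximate identity $(b_j)$ of~$B$.

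\section{Averaging over the dual}\label{S_Av}

Averaging the maps $P_{\pi}$ with slowly varying weights produces almost invariant elements, but these may be almost scalar. In this section we find elements whose averages are almost invariant relative to their own size, and can therefore be normalized.

\begin{ntn}\label{N_W}
Throughout, $\sm$ denotes a self-conjugate representation which contains the trivial representation and has dimension $d \geq 2$. Every representation is contained in such a~$\sm$. Let $\Lambda$ be the dual of $G / \ker (\sm)$. For $\pi \in \Lambda$, let $\ell (\pi)$ be the least $k \geq 0$ with $\pi \subseteq \sm^{\otimes k}$. If $\rho \subseteq \pi \otimes \sm$, then $| \ell (\rho) - \ell (\pi) | \leq 1$. The coefficients of $\sm^{\otimes k}$ are polynomials of degree at most $k$ in $d^2$ commuting variables, so $\sum_{\ell (\pi) \leq k} d_{\pi}^2 \leq (k + 1)^{d^2}$.

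Let $L \geq 32 d^2$. Set $w (\pi) = e^{- \ell (\pi) / L}$. For a reducible representation $\pi$ of $G / \ker (\sm)$, let $w (\pi) \in M_{\pi}$ be the operator which is $w (\rho)$ on the $\rho$-isotypic subspace. Define
\[
E (x) = \sum_{\pi \in \Lambda} d_{\pi}^2 w (\pi) P_{\pi} (x), \quad
W = E (1), \quad n = \lceil L W^2 \rceil, \quad \bt = \frac{W^2}{n}, \quad
\eta = d \sqrt{8 / L}.
\]
Then $\eta \leq \frac{1}{2}$ and $\frac{1}{2 L} \leq \bt \leq \frac{1}{L}$. For fixed $\sm$, the number $W$ grows at most polynomially in~$L$. Thus
\begin{equation}\label{Eq_Poly}
\lim_{L \to \infty} \eta \log \big( (W^2 + 2) / \bt \big) = 0.
\end{equation}
The map $E$ is a completely positive $N^{\dt}$-bimodule map, $E (N) \subseteq N$, and $E (x) \geq x$ for $x \geq 0$.
\end{ntn}

We need the invariance of the Plancherel weight. Let $m (\rho) \in M_{\rho} \otimes \cC$, for $\rho \in \Lambda$, satisfy $\sum_{\rho} d_{\rho}^2 \| m (\rho) \| < \infty$, and extend $m$ to reducible representations by taking direct sums. Then
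\begin{equation}\label{Eq_Pl}
\sum_{\rho \in \Lambda} d_{\rho} (\Tr \otimes \id_{M_{\pi}}) \big( m (\rho \otimes \pi) \big)
 = 1 \otimes \sum_{\rho \in \Lambda} d_{\rho} \Tr (m (\rho)).
\end{equation}
It is enough to check this when $m$ is the Fourier transform of a trigonometric polynomial~$f$, and then both sides are $f (1)$ by Fourier inversion.

\begin{lem}\label{L_Lip}
If $x \geq 0$, then $e^{-1/L} (1 \otimes E (x)) \leq \dt_{\sm} (E (x)) \leq e^{1/L} (1 \otimes E (x))$. If $x$ is selfadjoint, then $\| \nabla_{\sm} (W^{-1} E (x)) \| \leq 4 \| x \| / L$.
\end{lem}

\begin{proof}
By (\ref{Eq_Coact}) and~(\ref{Eq_Pl}), the elements $\dt_{\sm} (E (x))$ and $1 \otimes E (x)$ are
\[
\sum_{\pi} d_{\pi} (\Tr \otimes \id) \big( w (\pi) \dt_{\pi \otimes \sm} (x) \big)
\quad \text{and} \quad
\sum_{\pi} d_{\pi} (\Tr \otimes \id) \big( w (\pi \otimes \sm) \dt_{\pi \otimes \sm} (x) \big).
\]
The operator $w (\pi \otimes \sm)$ commutes with $\dt_{\pi \otimes \sm} (x)$ and lies between $e^{\pm 1/L} w (\pi)$. This gives the first statement. For the second, apply the first to $x + \| x \|$.
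\end{proof}

For a bounded family $T = (T (\rho))_{\rho \in \Lambda}$ with $T (\rho) \in M_{\rho} \otimes \cC$, and a family $a = (a_{\rho, \pi})$ of selfadjoint self-intertwiners of the representations $\rho \otimes \pi$, write
\[
\langle a, T \rangle
 = \sum_{\rho, \pi \in \Lambda} d_{\rho} d_{\pi} \Tr \big( a_{\rho, \pi} (\id \otimes \dt_{\pi}) (T (\rho)) \big).
\]
We have $\langle a, T \rangle^* = \langle a, T^* \rangle$, and $\langle a, T \rangle \geq 0$ if $a \geq 0$ and $T \geq 0$.

\begin{lem}\label{L_Gram}
Set $a_{\rho, \pi} = w (\pi) w (\rho \otimes \pi)$. There is a family $b$ with $- \frac{8}{L} a \leq b \leq \frac{8}{L} a$ such that, whenever $y, y' \in \cC$ and $T (\rho) = (1 \otimes y^*) \dt_{\rho} (y')$, we have
\[
E (y)^* E (y') = \langle a, T \rangle
\qquad \text{and} \qquad
\Gamma_{\sm} (E (y), E (y')) = \langle b, T \rangle.
\]
In particular, $\langle a, 1 \rangle = W^2$ and $\langle b, 1 \rangle = 0$.
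\end{lem}

\begin{proof}
By~(\ref{Eq_Pl}), $\sum_{\rho, \pi} d_{\rho} d_{\pi} \Tr (a_{\rho, \pi}) = W^2$, so all the sums below converge absolutely. We have
\[
E (y)^* E (y') = \sum_{\pi} d_{\pi} w (\pi) \Tr \big( \dt_{\pi} (y^*) (1 \otimes E (y')) \big).
\]
Expanding $1 \otimes E (y')$ by~(\ref{Eq_Pl}), with $m (\rho) = \dt_{\rho} (y') w (\rho)$, gives the first formula.

Decomposing $\pi \otimes \sm$ into irreducible representations, we get $P_{\sm} (\langle a, T \rangle) = \langle a', T \rangle$, with
\[
a'_{\rho, \pi'} = \sum_{\pi} \sum_{V} \frac{d_{\pi}}{d \, d_{\pi'}} (1 \otimes V^*) (a_{\rho, \pi} \otimes 1) (1 \otimes V).
\]
Here $V$ runs through a maximal family of isometric intertwiners $H_{\pi'} \to H_{\pi} \otimes H_{\sm}$ with orthogonal ranges. The scalar coefficients add up to~$1$, by Frobenius reciprocity. In each term, $w (\pi)$ is between $e^{\pm 1/L} w (\pi')$, the operator $w (\rho \otimes \pi) \otimes 1$ is between $e^{\pm 1/L} w (\rho \otimes \pi \otimes \sm)$, and $1 \otimes V$ compresses $w (\rho \otimes \pi \otimes \sm)$ to $w (\rho \otimes \pi')$. So $a'$ is between $e^{\pm 2/L} a$. In the same way, $P_{\sm} \circ E$ is given by the formula for $E$ with a weight $w'$ which is between $e^{\pm 1/L} w$. The first formula and its proof remain valid with $w'$ in place of $w$ in either factor. Since
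\[
\Gamma_{\sm} (x, x') = P_{\sm} (x^* x') - P_{\sm} (x)^* x' - x^* P_{\sm} (x') + x^* x',
\]
the second formula holds with
\[
b_{\rho, \pi} = a'_{\rho, \pi} - w' (\pi) w (\rho \otimes \pi) - w (\pi) w' (\rho \otimes \pi) + a_{\rho, \pi}.
\]
Finally, $(e^{2/L} - 1) + 2 (e^{1/L} - 1) \leq 8 / L$.
\end{proof}

From now on, $I$ runs through the $\nu = n (n + 1) / 2$ nonempty intervals in $\{ 1, 2, \ldots, n \}$.

\begin{prp}\label{P_Int}
Let $y_1, y_2, \ldots, y_n$ be successive copies of a contraction in~$N$. Set
\[
y_I = \prod_{j \in I} y_j, \qquad x_I = E (y_I), \qquad \text{and} \qquad
X = \bt + \frac{1}{\nu} \sum_I x_I^* x_I.
\]
Then $\bt \leq X \leq W^2 + 1$, and:
\begin{enumerate}
\item\label{Int_Low} $\nu^{-1} \sum_I y_I^* y_I \leq X$.
\item\label{Int_En} $\nu^{-1} \sum_I \Gamma_{\sm} (x_I) \leq (8 / L) X$.
\item\label{Int_Lip} $(1 - \eta)^2 (1 \otimes X) \leq \dt_{\sm} (X) \leq (1 + \eta)^2 (1 \otimes X)$.
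\end{enumerate}
\end{prp}

\begin{proof}
Fix $\rho$, and set $T_j = (1 \otimes y_j^*) \dt_{\rho} (y_j)$. This contraction commutes with $1 \otimes y_k^*$ for $k > j$. Therefore, if $I = \{ i, \ldots, j \}$, then $(1 \otimes y_I^*) \dt_{\rho} (y_I) = T_i T_{i + 1} \cdots T_j$. Set $R_0 = 0$ and $R_j = \sum_{i \leq j} T_i \cdots T_j$. Then $R_j = (1 + R_{j - 1}) T_j$, so
\[
R_j R_j^* \leq 1 + 2 \re (R_{j - 1}) + R_{j - 1} R_{j - 1}^*.
\]
By induction, $0 \leq (1 + R_n) (1 + R_n)^* \leq n + 1 + 2 \sum_{j = 1}^n \re (R_j)$. Thus the average
$T (\rho) = \nu^{-1} \sum_I (1 \otimes y_I^*) \dt_{\rho} (y_I)$ satisfies $\re (T (\rho)) + \frac{1}{n} \geq 0$.

Set $T' = \re (T) + \frac{1}{n}$. By Lemma~\ref{L_Gram} and selfadjointness,
\[
X = \langle a, T' \rangle
\qquad \text{and} \qquad
\frac{1}{\nu} \sum_I \Gamma_{\sm} (x_I) = \langle b, T' \rangle.
\]
Since $T' \geq 0$, we get~(\ref{Int_En}). Keeping only the term in which $\rho$ and $\pi$ are trivial gives~(\ref{Int_Low}).

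Let $\xi$ be the column with entries $\nu^{-1/2} x_I$. By (\ref{Int_En}) and Lemma \ref{L_PT}(\ref{PT_PP}),
\begin{equation}\label{Eq_Col}
(\nabla_{\sm} \xi)^* \nabla_{\sm} \xi \leq \eta^2 (1 \otimes X).
\end{equation}
Append the entry $\bt^{1/2}$ to $\xi$, getting a column $\xi'$ with $(\xi')^* \xi' = X$. The triangle inequality, applied to $\dt_{\sm} (\xi') = 1 \otimes \xi' + \nabla_{\sm} \xi'$ on vectors in a faithful representation, gives~(\ref{Int_Lip}).
\end{proof}

The next result takes the place of equivariant property~(SI). The element $t$ in it is not assumed to be almost invariant.

\begin{prp}\label{P_Cr}
For every $\sm$ and $\ep > 0$ there are $n$ and $\gm > 0$ with the following property. Let $f, v \in N$ be positive contractions and let $t \in N$ be a contraction, with
\begin{equation}\label{Eq_Sys}
f t = t, \qquad t f = 0, \qquad f v = 0, \qquad \text{and} \qquad r (t^* t v) = r (v).
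\end{equation}
Assume $\| \nabla_{\sm} f \| \leq \gm$ and $\| \nabla_{\sm} v \| \leq \gm$. Take $n$ successive copies of these elements, and set $V = v_1 v_2 \cdots v_n$. Then there is a contraction $s \in N$ such that $\| \nabla_{\sm} s \|$, $\| V s \|$, $\| s^2 \|$, and $\| r (s^* s - V^2) \|$ are all less than~$\ep$.
\end{prp}

\begin{proof}
The number $n$ is as in Notation~\ref{N_W}, for a value of $L$ chosen below. Apply Proposition~\ref{P_Int} to $t_1, \ldots, t_n$, and let $\xi$ be as in its proof. The column $\xi X^{-1/2}$ is a contraction. Call its entries $s_I$. Writing $X$ for $1 \otimes X$ and setting $Y = \dt_{\sm} (X)$, we have
\[
\nabla_{\sm} (\xi X^{-1/2}) = (\nabla_{\sm} \xi) Y^{-1/2} + (1 \otimes \xi) (Y^{-1/2} - X^{-1/2}).
\]
The first term has norm at most $2 \eta$, by~(\ref{Eq_Col}) and $X \leq 4 Y$. For the second, use
\[
X^{-1/2} - Y^{-1/2} = \frac{1}{\pi} \int_0^{\infty} \lambda^{-1/2} (X + \lambda)^{-1} (Y - X) (Y + \lambda)^{-1} \, d \lambda.
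\]
Set $m = W^2 + 1$. Since $- 3 \eta X \leq Y - X \leq 3 \eta X$, the second term has norm at most
\[
\big\| X^{1/2} (X^{-1/2} - Y^{-1/2}) \big\|
 \leq \frac{6 \eta}{\pi} \int_0^{\infty} \frac{m \, d \lambda}{\lambda^{1/2} (m + \lambda) (\bt + \lambda)^{1/2}}
 \leq 2 \eta \big( 3 + \log (m / \bt) \big).
\]
By~(\ref{Eq_Poly}), we can fix $L$, depending only on $\sm$ and $\ep$, so that $\| \nabla_{\sm} (\xi X^{-1/2}) \| < \ep / 2$ and $2 \bt < \ep / 2$. Set $s = \sum_I s_I V$.

First suppose $\nabla_{\sm} f = \nabla_{\sm} v = 0$. Then $E$ is a bimodule map over the~$f_j$. For $j \in I$ we get $f_j x_I = x_I$ and $x_I f_j = 0$, while for $j \notin I$ the elements $f_j$ and $x_I$ commute. So $f_j$ commutes with~$X$. Hence $f_j s_I V = s_I V$ for $j \in I$, and $f_j s_I V = s_I f_j V = 0$ for $j \notin I$. The elements $s_I V$ therefore have orthogonal ranges, and so do the elements $\nabla_{\sm} (s_I V) = (\nabla_{\sm} s_I) (1 \otimes V)$. It follows that
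\[
\| \nabla_{\sm} s \| < \ep / 2 \qquad \text{and} \qquad s^* s = V (1 - \bt X^{-1}) V.
\]
Also $V s = 0$, so $s^2 = 0$. The element $H = \nu^{-1} \sum_I t_I^* t_I$ satisfies $r (H V) = r (V)$ and $X \geq \frac{1}{2} (\bt + H)$. Thus $\| r (V \bt X^{-1} V) \| \leq 2 \bt$, as required.

In general, (\ref{Eq_Coact}) gives $\| \nabla_{\pi} f \| \leq \ell (\pi) \gm$, and $\sum_{\pi} d_{\pi}^2 w (\pi) \ell (\pi) < \infty$. So each identity in the previous paragraph holds up to an error which tends to~$0$ with~$\gm$, uniformly in $f$, $v$, and~$t$. Take $\gm$ small, and rescale $s$ to be a contraction.
\end{proof}

\section{Comparison in the central sequence algebra}\label{S_Cmp}

Even though $F$ need not be exact, exactness of $C$ allows us to pass from traces on $F$ to Cuntz comparison. Random matrices are used for a similar purpose in~\cite{Oz}. We need the following form of the theorem of Haagerup and Thorbj{\o}rnsen (\cite{HT}, Theorem~9.1). For a noncommutative polynomial with coefficients in a unital exact C*-algebra, the minimal tensor norm of its value at independent normalized GUE matrices converges almost surely to that of its value at a free semicircular system.

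\begin{lem}\label{L_HT}
Let $0 < \gm \leq \frac{1}{4}$, and let $a \in F$ be a positive contraction with $\tau (a) \leq \gm$ for all $\tau \in \T (F)$. For every $m$ there are $Z_1, \ldots, Z_m \in M_{2, 1} (F)$ such that $\| Z_j^* Z_{j'} - \dt_{j, j'} a \| \leq 12 \sqrt{\gm}$ for all $j$ and~$j'$.
\end{lem}

\begin{proof}
We first find finitely many $x_i \in F$ with $\sum_i x_i^* x_i = a$ and $\| \sum_i x_i x_i^* \| < 2 \gm$ (compare~\cite{CP}). Use Dixmier averaging on the finite part of $F^{**}$, and isometries with orthogonal ranges on the properly infinite part. This gives $y_i \in F^{**}$ with $\sum_i y_i^* y_i = 1$ and $\| \sum_i y_i a y_i^* \| < 2 \gm$. By the Kaplansky Density Theorem, $\sum_i y_i a y_i^*$ is in the weak* closure of the convex set of such sums with $y_i \in F$. By the Hahn-Banach Theorem, we may therefore take $y_i \in F$. Set $x_i = y_i a^{1/2}$.

Lift the column $(x_i)$ to a contraction over~$N$, and multiply on the right by $1 - e$ for a suitable $e$ in an approximate identity of $\ker (r)$. We get representing sequences $(x_{i, k})_k$ in $C^{+}$ such that $a_k = \sum_i x_{i, k}^* x_{i, k} \leq 1$ and $\sum_i x_{i, k} x_{i, k}^* \leq 3 \gm$ for all~$k$.

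Fix $k$. Let $l_{j, i}$ be free creation operators, and consider $\sum_i x_{i, k} \otimes (l_{j, i} + l_{j, i}^*)$. The creation parts of these elements have inner products $\dt_{j, j'} a_k \otimes 1$, and the annihilation parts have norm at most $\sqrt{3 \gm}$. So their inner products are within $5 \sqrt{\gm}$ of $\dt_{j, j'} a_k \otimes 1$. By the theorem quoted above, for some $p$ the same is true, with $6 \sqrt{\gm}$, when the semicircular elements are replaced by suitable matrices $Y_{j, i} \in M_p$, and also when they are replaced by suitable matrices $Y'_{j, i} \in M_{p + 1}$, all of norm at most~$3$. Theorem \ref{T_Z}(\ref{Z_Emb}) provides c.p.c.\ order zero maps $\psi \colon M_p \to \cZ$ and $\psi' \colon M_{p + 1} \to \cZ$ with $\psi (1)^2 + \psi' (1)^2 = 1$. Let $Z_{j, k} \in M_{2, 1} (\cC)$ have entries
\[
\sum_i x_{i, k} \, \iota (\psi (Y_{j, i})) \qquad \text{and} \qquad \sum_i x_{i, k} \, \iota (\psi' (Y'_{j, i})).
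\]
Then $\| Z_{j, k}^* Z_{j', k} - \dt_{j, j'} a_k \iota (1)^2 \| \leq 12 \sqrt{\gm}$. Also $\| [Z_{j, k}, c] \| \leq 6 \sum_i \| [x_{i, k}, c] \|$ for $c \in C$. Since $r (\iota (1)) = 1$, choosing a suitable coordinate of $Z_{j, k}$ for each $k$ gives the result.
\end{proof}

Fix continuous functions $h_0, h_1 \colon [0, 1] \to [0, 1]$ such that $h_0 = 1$ on $[0, 0.4]$, $h_0 = 0$ on $[0.5, 1]$, $h_1 = 0$ on $[0, 0.6]$, and $h_1 = 1$ on $[0.7, 1]$.

\begin{cor}\label{C_Cmp}
The following hold.
\begin{enumerate}
\item\label{Cmp_Diag} In the diagonal argument, relations which hold asymptotically for $\| \cdot \|_2$ can be arranged to hold modulo~$J$.
\item\label{Cmp_Cu} Let $e \in F$ be a positive contraction with $\tau (e) \leq 10^{-5}$ for all $\tau \in \T (F)$. If $b \in F_{+}$ and $(\frac{1}{3} - e)_{+} + b$ is full, then $(e - \frac{1}{4})_{+} \precsim (\frac{1}{3} - e)_{+} \oplus b$.
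\item\label{Cmp_t} Let $e \in N$ be a positive contraction with $\tau (e) \leq 10^{-5}$ for all $\tau \in \T (F)$, and with $(\frac{1}{3} - r (e))_{+}$ full. Then there is a contraction $t \in N$ satisfying~(\ref{Eq_Sys}) with $f = h_0 (e)$ and $v = h_1 (e)$.
\end{enumerate}
\end{cor}

\begin{proof}
For~(\ref{Cmp_Diag}), let $a_k$ be positive contractions with $\| a_k \|_2 \to 0$. Include in the diagonal argument the elements given by Lemma~\ref{L_HT}, with $m = k$. The resulting element $a$ comes with infinitely many $Z_j \in M_{2, 1} (F)$ such that $Z_j^* Z_{j'} = \dt_{j, j'} r (a)$. So $a \in J$.

For~(\ref{Cmp_Cu}), call the two sides $a$ and~$c$. Lemma~\ref{L_HT} with $m = 5$ gives $5 [a] \leq 2 [1] \leq 2 [a] + 2 [c]$. By induction, $(3 j + 2) [a] \leq 2 [a] + 2 j [c]$ for all~$j$. By fullness, $[a] \leq k [c]$ for some~$k$. Taking $j = 2 k$ gives $(6 k + 2) [a] \leq 6 k [c]$. This relation holds in a separable unital subalgebra of $F$, which commutes with a unital copy of $\cZ$ by Lemmas \ref{L_Iota} and~\ref{L_Copy}. Apply Theorem \ref{T_Z}(\ref{Z_AU}).

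For~(\ref{Cmp_t}), choose continuous functions $g_1, g_2, g_3 \colon [0, 1] \to [0, 1]$ which vanish on $[0.4, 1]$, $[0, 0.3]$, and $[0, 0.5]$ respectively, and are equal to $1$ on $[0, \frac{1}{3}]$, $[0.5, 1]$, and $[0.6, 1]$ respectively. By~(\ref{Cmp_Cu}) with $b = 0$, there is a contraction $t_0 \in N$ with $r (t_0^* t_0) = r (g_2 (e))$ and $r (g_1 (e) t_0) = r (t_0)$. Take $t = g_1 (e) t_0 g_3 (e)$.
\end{proof}

\section{Invariant matrix units modulo traces}\label{S_Tr}

The purpose of this section is to find an order zero map $M_2 \to N^{\dt}$ which is unital modulo~$J$. If $\T (F) = \varnothing$, the zero map will do, so we assume that $\T (F) \neq \varnothing$. We apply a central limit argument twice, first to get an invariant projection modulo~$J$, and then to get the matrix units.

For $U \in M_k \otimes M_k$, let $\| U \|_{\mathrm{inj}}$ be the supremum of $| (\mu \otimes \mu') (U) |$ over linear functionals $\mu$ and $\mu'$ of norm at most one. If $\ph$ and $\ph'$ are c.p.c.\ maps on $M_k$ with commuting ranges, then $\ph \times \ph'$ denotes the c.p.c.\ map $a \otimes b \mapsto \ph (a) \ph' (b)$.

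\begin{lem}\label{L_Dec}
Let $S$ be admissible, and let $\ph \colon M_k \to S \cap N$ and $\ph' \colon M_k \to \cC \cap S'$ be c.p.c. Let $\pi$ be a representation, let $Y \in M_{\pi} \otimes S$ commute with $\dt_{\pi} (C)$, and let $Y' \in M_{\pi} \otimes \cC$ commute with $\dt_{\pi} (S)$. Then, for all $\tau \in \T (F)$ and $U \in M_k \otimes M_k$,
\[
\big| \tau \big( \tr \big( Y \dt_{\pi} ((\ph \times \ph') (U)) Y' \big) \big) \big|
 \leq d_{\pi}^4 \| Y \| \| Y' \| \| U \|_{\mathrm{inj}}.
\]
\end{lem}

\begin{proof}
Let $\cE \supseteq \cE_1$ be the commutants of $\dt_{\pi} (C)$ and $\dt_{\pi} (S)$ in $M_{\pi} \otimes \cC$. Set $N_1 = \cC \cap S'$, and identify $N$ with $1 \otimes N$. By Lemma~\ref{L_PT}, $\tr$ gives conditional expectations $\cE \to N$ and $\cE_1 \to N_1$, and
\begin{equation}\label{Eq_PP}
Z \leq d_{\pi}^2 \, \tr (Z) \qquad \text{for } Z \geq 0.
\end{equation}
All this extends to the second duals. The state ${\widetilde{\tau}} = \tau \circ \tr$ on $\cE^{**}$ is invariant under conjugation by unitaries in~$N$.

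Let $p$ be the support of $\tau |_{N_1}$, a central projection in $N_1^{**}$. By~(\ref{Eq_PP}), ${\widetilde{\tau}}$ is faithful on $p \cE_1^{**} p$. Let $R$ be the commutant of $p N_1$ in $p \cE_1^{**} p$. The mean ergodic theorem of~\cite{KS} provides a conditional expectation $\Psi \colon p \cE_1^{**} p \to R$ such that $\Psi (Z)$ is in the weak* closed convex hull of the conjugates of $Z$ by unitaries in~$N_1$. If $Y_1 \in \cE$ commutes with $N_1$, it follows that
\begin{equation}\label{Eq_Psi}
{\widetilde{\tau}} (Y_1 Z) = {\widetilde{\tau}} (Y_1 p Z p) = {\widetilde{\tau}} (Y_1 \Psi (p Z p)) \qquad \text{for } Z \in \cE_1.
\end{equation}

We claim that every irreducible representation $\lambda$ of $R$ has dimension at most $d_{\pi}^2$. The map $\tr$ takes $R$ into the center of $p N_1^{**}$. This is central in $R$, so $\lambda \circ \tr$ is scalar valued, and is thus a state on~$R$. If $\dim (\lambda) \geq m$, there are orthogonal positive contractions $Z_1, \ldots, Z_m \in R$ with $\| \lambda (Z_i) \| = 1$. By~(\ref{Eq_PP}), this state has value at least $d_{\pi}^{-2}$ on each of them. So $m \leq d_{\pi}^2$, proving the claim.

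Write $U = \sum_i a_i \otimes b_i$, and define $Q \colon M_k \to R$ by $Q (b) = \Psi (p \dt_{\pi} (\ph' (b)) Y' p)$. Then $\| Q \| \leq \| Y' \|$. By~(\ref{Eq_Psi}), with $Y_1 = Y \dt_{\pi} (\ph (a_i))$, the number to be estimated is ${\widetilde{\tau}} \big( Y \sum_i \dt_{\pi} (\ph (a_i)) Q (b_i) \big)$. Since $\dt_{\pi} (S)$ commutes with $R$, its absolute value is at most
\[
\| Y \| \, \Big\| \sum_i a_i \otimes Q (b_i) \Big\|
 = \| Y \| \sup_{\lambda} \Big\| \sum_i a_i \otimes \lambda (Q (b_i)) \Big\|.
\]
The last sum is a matrix over $M_k$ with at most $d_{\pi}^4$ entries, each of norm at most $\| Q \| \| U \|_{\mathrm{inj}}$.
\end{proof}

\begin{lem}\label{L_Gen}
For every $\ep > 0$ there are $k$ and a selfadjoint unitary $U \in M_k \otimes M_k$ with $\| U \|_{\mathrm{inj}} \leq \ep$.
\end{lem}

\begin{proof}
We may assume $\ep < 1$. For a Haar distributed unitary $V \in M_m \otimes M_m$ and unit vectors $\xi$ and $\xi'$, the probability that $| \langle V \xi, \xi' \rangle | > \ep / 4$ is $(1 - \ep^2 / 16)^{m^2 - 1}$. The unit sphere of ${\mathbb{C}}^m$ has a $\frac{1}{8}$-net with at most $17^{2 m}$ points, and $\| V \|_{\mathrm{inj}}$ is at most twice the maximum of $| \langle V (\xi_1 \otimes \xi_2), \xi_3 \otimes \xi_4 \rangle |$ over this net. So, for large $m$, some $V$ satisfies $\| V \|_{\mathrm{inj}} \leq \ep / 2$. Take $k = 2 m$ and $U = (e_{1, 2} \otimes V + e_{2, 1} \otimes V^*) \otimes 1_{M_2}$.
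\end{proof}

\begin{dfn}\label{D_Block}
Fix $\sm$ and $L$, and let $\gm > 0$. A {\emph{$\gm$-block}} is a pair $(x, X)$ of selfadjoint elements of $N$, with $\| x \| \leq n W$ and $0 \leq X \leq W^2 + 1$, such that $X$ satisfies the inequalities in Proposition \ref{P_Int}(\ref{Int_Lip}), and such that the following hold for all $\tau \in \T (F)$.
\begin{enumerate}
\item\label{B_Var} $\tau (X) \geq \frac{1}{2}$, \ $\frac{1}{2} \tau (X) \leq \tau (x^2) \leq \tau (X)$, and $\tau (\Gamma_{\sm} (x)) \leq \eta^2 \tau (X)$.
\item\label{B_Mean} Let $\pi$ be $\sm$ or the trivial representation, let $x'$ be a copy of $x$ after an admissible algebra $S$, and let $Y \in M_{\pi} \otimes S$ commute with $\dt_{\pi} (C)$. Then $| \tau (\tr (Y \dt_{\pi} (x'))) | \leq \gm \| Y \|$. In particular, $| \tau (x) | \leq \gm$.
\end{enumerate}
The block is {\emph{odd}} if there is a unitary $\Theta \in N^{\dt}$ with $\Theta x \Theta^* = - x$.
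\end{dfn}

\begin{prp}\label{P_CLT}
Suppose that $\gm$-blocks exist for all $\sm$, $L$, and~$\gm$. Then there are selfadjoint contractions $u_k \in N$ such that
\[
\| \nabla_{\pi} u_k \| \to 0 \text{ for all } \pi, \qquad
\| 1 - u_k^2 \|_2 \to 0, \qquad \text{and} \qquad
\sup_{\tau \in \T (F)} | \tau (u_k) | \to 0.
\]
If the blocks can be taken to be odd, there are also unitaries $\Theta_k \in N^{\dt}$ such that $\| \Theta_k u_k \Theta_k^* + u_k \|_2 \to 0$.
\end{prp}

\begin{proof}
Fix $\sm$ and $\ep > 0$. We will choose $L$, then an integer $K \geq W^2 + 1$, and then~$\gm$. Take successive copies $(x_j, X_j)$, for $1 \leq j \leq K$, of a $\gm$-block. Define
\[
g_j = \Big( 1 + \frac{1}{K} \sum_{i < j} X_i \Big)^{-1}
\qquad \text{and} \qquad
M = K^{-1/2} \sum_{j = 1}^K g_j x_j.
\]
Then $M$ is selfadjoint. Set $\chi (\lambda) = \max (-1, \min (1, \lambda / \ep))$ and $u = \chi (M)$. Let $\tau \in \T (F)$.

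We first estimate $\tau (\Gamma_{\sm} (u))$. Set $D_j = \nabla_{\sm} (g_j x_j)$. For $i < j$,
\[
\tr (D_i^* D_j) = \tr \big( D_i^* \dt_{\sm} (g_j) \dt_{\sm} (x_j) \big) - \tr (D_i^*) g_j x_j.
\]
So $| \tau (\tr (D_i^* D_j)) | \leq 4 n W \gm$ by Definition \ref{D_Block}(\ref{B_Mean}). For the diagonal terms, write
\[
D_j = \dt_{\sm} (g_j) \nabla_{\sm} x_j + (\nabla_{\sm} g_j) (1 \otimes x_j).
\]
The element $\dt_{\sm} (g_j)$ lies between $(1 \pm \eta)^{-2} (1 \otimes g_j)$. Since $0 \leq g_j \leq 1$, this implies $\dt_{\sm} (g_j)^2 \leq 4 (1 \otimes g_j)$ and $(\nabla_{\sm} g_j)^2 \leq 36 \eta^2 (1 \otimes g_j)$. Also $\dt_{\sm} (g_j)$ commutes with $\nabla_{\sm} x_j$ and with $1 \otimes \Gamma_{\sm} (x_j)$. Using Lemma \ref{L_PT}(\ref{PT_PP}) at the first step, and Remark \ref{R_Large}(\ref{Lg_Cond}) and $d \geq 2$ at the second,
\[
\tau (\tr (D_j^* D_j))
 \leq 8 d^2 \tau (g_j \Gamma_{\sm} (x_j)) + 72 \eta^2 \tau (g_j x_j^2)
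 \leq 26 d^2 \eta^2 \tau (g_j X_j).
\]
The $X_j$ commute and $X_j / K \leq 1$. Comparison with an integral therefore gives $K^{-1} \sum_j g_j X_j \leq 2 \log (W^2 + 2)$. Thus
\begin{equation}\label{Eq_EnM}
\tau (\Gamma_{\sm} (M)) \leq 52 d^2 \eta^2 \log (W^2 + 2) + 4 n W K \gm.
\end{equation}
Consider the GNS space of $\tau \circ \tr$ on $(M_{\sm} \otimes \cC) \cap \dt_{\sm} (C)'$. Left multiplication by $\dt_{\sm} (M)$ and right multiplication by $1 \otimes M$ are commuting selfadjoint operators on it, because $\tau$ is a trace on~$N$. Their joint spectral measure at the cyclic vector shows that $\tau (\Gamma_{\sm} (u)) \leq \ep^{-2} \tau (\Gamma_{\sm} (M))$. By (\ref{Eq_Poly}) and~(\ref{Eq_EnM}), we can fix $L$ so that, for every $K$ and all sufficiently small $\gm$,
\begin{equation}\label{Eq_Enu}
\tau (\Gamma_{\sm} (u)) < \ep / d \qquad \text{for all } \tau \in \T (F).
\end{equation}

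Next we find the distribution of~$u$. By Remark \ref{R_Large}(\ref{Lg_Prod}), it suffices to consider a product trace $\tau = \tau_1 \otimes \cdots \otimes \tau_K$ whose factors satisfy Definition \ref{D_Block}(\ref{B_Var}) and $| \tau_j (x) | \leq \gm$. Set
\[
\lambda_j = \Big( 1 + \frac{1}{K} \sum_{i < j} \tau_i (X) \Big)^{-1}
\qquad \text{and} \qquad
M' = K^{-1/2} \sum_{j = 1}^K \lambda_j x_j.
\]
By independence, $\tau ((g_j - \lambda_j)^2) \leq (W^2 + 1)^2 / K$. The elements $(g_j - \lambda_j) x_j$ are orthogonal up to $n W \gm$. So $\tau ((M - M')^2) = O (K^{-1} + K \gm)$, with a constant depending only on $\sm$ and~$L$. The element $M'$ is a sum of commuting independent variables of size $O (K^{-1/2})$. Its mean is $O (K^{1/2} \gm)$, and up to an error of at most $\gm^2$ its variance is
\[
\frac{1}{K} \sum_j \lambda_j^2 \tau_j (x^2)
 \geq \frac{1}{2 K} \sum_j \lambda_j^2 \tau_j (X)
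 \geq \frac{1}{2} \int_0^{1/2} \frac{d \lambda}{(1 + \lambda)^2} = \frac{1}{6}.
\]
By the Berry-Esseen Theorem, for $K$ large and then $\gm$ small, the law of $M'$ is uniformly close to a centered normal law with variance at least~$\frac{1}{7}$. Such a law gives $[- \ep, \ep]$ mass less than $3 \ep$. Also $\tau ((u - \chi (M'))^2) \leq \ep^{-2} \tau ((M - M')^2)$. We can therefore choose $K$ and $\gm$ so that (\ref{Eq_Enu}) holds, and
\[
\tau ((u - \chi (M'))^2) \leq \ep^2, \qquad | \tau (u) | \leq \ep, \qquad \text{and} \qquad \tau (1 - u^2) \leq 4 \ep.
\]
If the block is odd, let $\Theta'$ be the product of the $K$ copies of~$\Theta$. Conjugation by $\Theta'$ sends $M'$ to $- M'$, and $\chi$ is odd. So $\tau ((\Theta' u (\Theta')^* + u)^2) \leq 4 \ep^2$.

Now let $\sm$ increase so as to contain each irreducible representation eventually, and let $\ep \to 0$. For $\pi \subseteq \sm$ we have $\Gamma_{\pi} (u) \leq d \, \Gamma_{\sm} (u)$, and $(P_{\pi} (u) - u)^2 \leq \Gamma_{\pi} (u)$ by the Schwarz inequality. So we get a sequence $(u_k)$ with all the required properties, except that we only know $\| P_{\pi} (u_k) - u_k \|_2 \to 0$ for all~$\pi$. For each fixed $\sm$ and $L$, this implies $\| W^{-1} E (u_k) - u_k \|_2 \to 0$. Replace $u_k$ by $W^{-1} E (u_k)$, with $\sm$ and $L$ increasing slowly enough with~$k$, and apply Lemma~\ref{L_Lip}.
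\end{proof}

\begin{lem}\label{L_Blocks}
For all $\sm$, $L$, and $\gm$ there is a $\gm$-block.
\end{lem}

\begin{proof}
Let $\ep > 0$, and take $k$ and $U$ from Lemma~\ref{L_Gen}. Choose a c.p.c.\ order zero map $\psi \colon M_k \to \cZ$ with $\tau_{\cZ} (\psi (1)^2) > 1 - \ep$. Set $\ph = \iota \circ \psi$, and let $\ph'$ be a copy of $\ph$ after an admissible algebra containing $\ph (M_k)$. Then $y = (\ph \times \ph') (U)$ is a selfadjoint contraction with $y^2 = \ph (1)^2 \ph' (1)^2$. Apply Proposition~\ref{P_Int} to successive copies of~$y$, and set $x = \nu^{-1/2} \sum_I x_I$. We show that $(x, X)$ is a $\gm$-block when $\ep$ is small.

We claim that, for $I \neq I'$, both $\tau (x_I x_{I'})$ and $\tau (\Gamma_{\sm} (x_I, x_{I'}))$ tend to $0$ with $\ep$, uniformly in~$\tau$. Taking adjoints if necessary, we may assume that there is $j \in I' \setminus I$. Since later copies commute with earlier matrix entries, we have
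\[
(1 \otimes y_I) \dt_{\rho} (y_{I'}) = T_{<} \, \dt_{\rho} (y_j) \, T_{>},
\]
where $T_{<}$ and $T_{>}$ are defined like the left side, using only the indices less than~$j$ and only the indices greater than~$j$. Here $T_{<} \in M_{\rho} \otimes S_{j - 1}$ commutes with $\dt_{\rho} (C)$, and $T_{>}$ commutes with $\dt_{\rho} (S_j)$. Apply Lemma~\ref{L_Dec} to the representation $\rho \otimes \pi$ and the $j$th copies of $\ph$ and $\ph'$, with
\[
Y = a_{\rho, \pi} (\id \otimes \dt_{\pi}) (T_{<}) \qquad \text{and} \qquad Y' = (\id \otimes \dt_{\pi}) (T_{>}),
\]
and again with $b_{\rho, \pi}$ in place of $a_{\rho, \pi}$. (For $S$, take the algebra generated by $S_{j - 1}$ and the image under $\kappa_j$ of the admissible algebra used to define~$\ph'$.) We find that $\tau$ of each term of the two series in Lemma~\ref{L_Gram} is $O (\ep)$. The terms are dominated by the summable family $d_{\rho} d_{\pi} \Tr (a_{\rho, \pi})$, so the claim follows.

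Thus $\tau (x^2) - (\tau (X) - \bt) \to 0$ and $\tau (\Gamma_{\sm} (x)) \leq (8 / L) \tau (X) + o (1)$, uniformly in~$\tau$. Also $\tau (X) \geq 1 - 2 n \ep$ by Proposition \ref{P_Int}(\ref{Int_Low}). Since $0 < \bt \leq \frac{1}{128}$ and $\eta^2 \geq 32 / L$, condition~(\ref{B_Var}) holds for small~$\ep$.

For condition~(\ref{B_Mean}), use primes for the copies after~$S$. Then $\tr (Y \dt_{\pi} (x'))$ is the sum over $I$ and $\rho \in \Lambda$ of
\[
\nu^{-1/2} d_{\rho}^2 w (\rho) \, \tr \big( (1 \otimes Y) \dt_{\rho \otimes \pi} (y'_I) \big).
\]
Apply Lemma~\ref{L_Dec} to the last factor of $y'_I$, absorbing the others into $1 \otimes Y$, and use dominated convergence again.
\end{proof}

\begin{lem}\label{L_Coin}
There are a positive contraction $p \in N^{\dt}$ and a contraction $t \in N$ such that $t p = t$, $p t = 0$, and $1 - t^* t - t t^* \in J$.
\end{lem}

\begin{proof}
Let $(u_k)$ be as in Proposition~\ref{P_CLT}, which applies by Lemma~\ref{L_Blocks}. There are positive numbers $\ep_k \to 0$ such that, for every $\tau \in \T (F)$, the spectral measure of $u_k$ gives each of $[\frac{3}{4}, 1]$ and $[-1, - \frac{3}{4}]$ mass at least $\frac{1}{2} - \ep_k$. Choose continuous $g, h \colon [-1, 1] \to [0, 1]$ with $g = 0$ on $[-1, 0]$, $g = 1$ on $[\frac{1}{2}, 1]$, $h = 0$ on $[-1, \frac{1}{2}]$, and $h = 1$ on $[\frac{3}{4}, 1]$. Set $p_k = g (u_k)$. Let $\Omega$ be the set of elements $h (- u_k) a h (u_k)$ with $a \in N$ a contraction.

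Let $\tau \in \T (F)$. In the weak closure of $F$ in its GNS representation, the two spectral projections of $u_k$ just considered have center valued trace at least $\frac{1}{2} - \ep_k$. By comparison of projections and the Kaplansky Density Theorem, some $c \in \Omega$ has $\tau (c^* c) > \frac{1}{2} - 2 \ep_k$. Since $\T (F)$ is compact and convex, the Hahn-Banach Theorem gives $c_i \in \Omega$ and a finite probability vector $(\lambda_i)$ such that $\sum_i \lambda_i \tau (c_i^* c_i) > \frac{1}{2} - 2 \ep_k$ for all~$\tau$ at once. Choose orthogonal positive contractions $e_i \in \cZ$ with $\tau_{\cZ} (e_i^2)$ close to $\lambda_i$, and let $\iota'$ be a copy of $\iota$ after the~$c_i$. Uniqueness of the trace on $\cZ$ implies that $t_k = \sum_i c_i \iota' (e_i)$ is a contraction with $\tau (t_k^* t_k) > \frac{1}{2} - 3 \ep_k$ for all~$\tau$. Also $t_k p_k = t_k$ and $p_k t_k = 0$. So $t_k^* t_k + t_k t_k^* \leq 1$, and $\| 1 - t_k^* t_k - t_k t_k^* \|_2 \to 0$. Apply Corollary \ref{C_Cmp}(\ref{Cmp_Diag}).
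\end{proof}

\begin{prp}\label{P_TrM2}
There is a contraction $z \in N^{\dt}$ with $z^2 = 0$ and $1 - z^* z - z z^* \in J$.
\end{prp}

\begin{proof}
Fix $\sm$ and~$L$. We construct an odd block. Let $p$ and $t$ be as in Lemma~\ref{L_Coin}. Then $y = t + t^*$ is a selfadjoint contraction, $1 - y^2 \in J$, and conjugation by $\exp (\pi i p)$ sends $y$ to $- y$. Take successive copies $(y_j, p_j)$, and let $x_I$ and $X$ be as in Proposition~\ref{P_Int}. Since $p_j \in N^{\dt}$, conjugation by $\exp (\pi i p_j)$ sends $x_I$ to $- x_I$ whenever $j \in I$.

Modulo $J$, the element $p$ is a projection with trace $\frac{1}{2}$ in every trace. Take $m$ further successive copies of $p$, and form the $2^m$ products in which each factor is a bump function at $0$ or at $1$ of one of these copies. For $m$ large, collect the products into $\nu$ groups of equal size, discarding the remainder. Using two sizes of bump functions, we get positive contractions $e_I, e_I' \in N^{\dt} \cap S_n'$, with the $e_I'$ orthogonal and $e_I' e_I = e_I$, and a number $\mu \in [\frac{3}{4}, 1]$, such that
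\[
\tau (e_I^2 c) = \mu \nu^{-1} \tau (c) \qquad \text{for } c \in S_n \cap N \text{ and } \tau \in \T (F).
\]
This uses Remark \ref{R_Large}(\ref{Lg_Cond}). Define
\[
x = \sum_I e_I x_I \qquad \text{and} \qquad \Theta = \exp \Big( \pi i \sum_I e_I' p_{\min (I)} \Big).
\]
Then $\Theta \in N^{\dt}$ and $\Theta x \Theta^* = - x$. Moreover, $x^2 = \sum_I e_I^2 x_I^2$ and $\Gamma_{\sm} (x) = \sum_I e_I^2 \Gamma_{\sm} (x_I)$. Since $\tau (X) \geq 1$, Definition \ref{D_Block}(\ref{B_Var}) follows from Proposition~\ref{P_Int}. In Definition \ref{D_Block}(\ref{B_Mean}), conjugation by the copy $1 \otimes \Theta' = \dt_{\pi} (\Theta')$ preserves $Y$ and $\tau \circ \tr$, and changes the sign of $\dt_{\pi} (x')$. So the number there is zero. Thus $(x, X)$ is an odd $\gm$-block for every~$\gm$.

Proposition~\ref{P_CLT} and Corollary \ref{C_Cmp}(\ref{Cmp_Diag}) now give a selfadjoint contraction $u \in N^{\dt}$ and a unitary $\Theta \in N^{\dt}$ such that $u^2 = 1$ and $\Theta u \Theta^* = - u$ modulo~$J$. Take $z = u_{-} \Theta u_{+}$.
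\end{proof}

\section{Equivariant $\cZ$-stability}\label{S_Pf}

The algebra $F$ may have quotients with no traces, and Proposition~\ref{P_TrM2} says nothing about them. In this section we first treat these quotients and then absorb the remainder. Both steps use Proposition~\ref{P_Cr}. We begin with a version of a known way of combining order zero maps (compare Section~7 of~\cite{KR}).

\begin{lem}\label{L_Merge}
Let $D$ be a unital C*-algebra, and let $\psi, \psi' \colon M_2 \to D$ be c.p.c.\ order zero maps with commuting ranges. There is a c.p.c.\ order zero map $\Phi$ from $M_2$ to the algebra generated by their ranges such that $1 - \Phi (1) = (1 - \psi (1)) (1 - \psi' (1))$, and $\Phi (a) b = \psi (a) b$ whenever $a \in M_2$, $b \in D$, and $\psi (1) b = b$.
\end{lem}

\begin{proof}
Consider the algebra of continuous functions $[0, 1]^2 \to M_2 \otimes M_2$, in variables $(\lambda, \mu)$, which take values in $1 \otimes M_2$ when $\lambda = 0$ and in $M_2 \otimes 1$ when $\mu = 0$. It has a unital homomorphism to $D$ sending $\lambda a \otimes 1$ to $\psi (a)$ and $1 \otimes \mu a$ to $\psi' (a)$. Choose a unitary path $(U_{\theta})_{\theta \in [0, 1]}$ from $1$ to the flip. Let $\Phi (a)$ be the image of the function
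\[
(\lambda + \mu - \lambda \mu) \, U_{\theta} (a \otimes 1) U_{\theta}^*,
\qquad \text{where} \qquad \theta = \frac{\mu (1 - \lambda)}{\lambda + \mu - \lambda \mu},
\]
taken to be $0$ at the origin. This function agrees with $\lambda a \otimes 1$ when $\lambda = 1$, which gives the last assertion.
\end{proof}

\begin{lem}\label{L_Small}
For every $\sm$ and $\gm > 0$ there is a positive contraction $e \in N$ such that $\| \nabla_{\sm} e \| \leq \gm$, such that $\tau (e) \leq 10^{-5}$ for all $\tau \in \T (F)$, and such that $(\frac{1}{3} - r (e))_{+}$ and $(r (e) - \frac{4}{5})_{+}$ are both full in~$F$.
\end{lem}

\begin{proof}
Choose $L$ with $\exp (1/L) - 1 \leq \gm$. Choose a finite set $\Lambda_0 \subseteq \Lambda$ and then $k$ so that
\[
\sum_{\pi \notin \Lambda_0} d_{\pi}^2 w (\pi) + \frac{1}{k} \sum_{\pi \in \Lambda_0} d_{\pi}^4 < 10^{-6}.
\]
Let $\psi \colon M_k \to \cZ$ be a c.p.c.\ order zero map of norm one. Set $\ph = \iota \circ \psi$, and let $\ph'$ be a copy of $\ph$ after an admissible algebra $S \supseteq \ph (M_k)$. Let $p_0 = k^{-1} \sum_{i, j} e_{i, j} \otimes e_{i, j}$. This is a projection on which every product state has value at most $1 / k$. Define
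\[
p = (\ph \times \ph') (p_0) \qquad \text{and} \qquad e = 1 - (1 + 9 E (p))^{-1}.
\]
Lemma~\ref{L_Lip} gives $\| \nabla_{\sm} e \| \leq \gm$. The element $r (p)$ has norm one and lies in a unital copy of the simple algebra $\cZ \otimes \cZ$. Since $E (p) \geq p$, the image of $e$ in any nonzero quotient of $F$ has norm at least $\frac{9}{10}$. So $(r (e) - \frac{4}{5})_{+}$ is full.

By Lemma~\ref{L_PT}, the map $b \mapsto d_{\pi}^2 (1 \otimes P_{\pi} (\ph' (b))) - \dt_{\pi} (\ph' (b))$ is completely positive, and its range commutes with $\dt_{\pi} (\ph (M_k))$. Take its product with $\dt_{\pi} \circ \ph$, evaluate at $p_0$, and apply $\tr$. We get
\[
P_{\pi} (p) \leq d_{\pi}^2 \big( (P_{\pi} \circ \ph) \times (P_{\pi} \circ \ph') \big) (p_0).
\]
Let $D$ be the algebra generated by the commuting algebras $D_1 = r (S \cap N)$ and $D_2 = r (\cC \cap S')$. Since $e \leq 9 E (p)$, we see that $r (e)$ is dominated by an element of $D$ on which every product state has value at most $10^{-5}$. Extreme traces on $D$ are product states, so $\tau (e) \leq 10^{-5}$ for all $\tau \in \T (F)$. In a nonzero quotient of $F$, extend a pure state of the image of $D_1$ to a state of the quotient. By purity, the extension is a product state on~$D$. So the image of $e$ has a point of $[0, 10^{-5}]$ in its spectrum. Thus $(\frac{1}{3} - r (e))_{+}$ is full.
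\end{proof}

\begin{prp}\label{P_Full}
There is a c.p.c.\ order zero map $\psi \colon M_2 \to N^{\dt}$ such that $1 - \psi (1) \in J$ and the image of $\psi (1)$ in every nonzero quotient of $F$ has norm one.
\end{prp}

\begin{proof}
Let $z$ be as in Proposition~\ref{P_TrM2}, with $z = 0$ if $\T (F) = \varnothing$. Set $g = z^* z + z z^*$. Fix $\sm$ and $\ep \in (0, \frac{1}{2})$. Take $e$ from Lemma~\ref{L_Small}, so nearly invariant that Proposition~\ref{P_Cr} applies to $f = h_0 (e)$, $v = h_1 (e)$, and the element $t$ from Corollary \ref{C_Cmp}(\ref{Cmp_t}). Let $V$ and $s$ be as there. The element $V$ acts as a unit on $\prod_j (e_j - \frac{4}{5})_{+}$, which is full in $F$ by Remark \ref{R_Large}(\ref{Lg_Full}). So $b = (r (s^* s) - \frac{1}{2})_{+}$ is full. Replacing $s$ by a copy, we may assume that $s$ commutes with $z$ and~$z^*$.

Corollary \ref{C_Cmp}(\ref{Cmp_Cu}), applied to $1 - r (g)$, gives $[1] \leq 2 [(r (g) - \frac{2}{3})_{+}] + [b]$. So there are $c_1, c_2, c_3 \in F$ such that
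\begin{equation}\label{Eq_Full}
\sum_{i = 1}^3 c_i^* c_i = 1
\qquad \text{and} \qquad
c_1^* r (g) c_1 + c_2^* r (g) c_2 + c_3^* r (s^* s) c_3 \geq \frac{1}{2}.
\end{equation}
These relations do not depend on $\sm$ or $\ep$. By the diagonal argument and Corollary \ref{C_Cmp}(\ref{Cmp_Diag}), we may assume in addition that $s \in N^{\dt}$ and $s^2 = 0$, while $z$ keeps its properties. Let $\psi_1$ and $\psi_2$ be the order zero maps determined by $z$ and~$s$. By~(\ref{Eq_Full}), in any nonzero quotient of $F$, one of $\psi_1 (1)$ and $\psi_2 (1)$ has norm at least~$\frac{1}{2}$. Apply the function $\lambda \mapsto \min (1, 2 \lambda)$ to both maps, and combine the results using Lemma~\ref{L_Merge}.
\end{proof}

\begin{prp}\label{P_Z}
There is a unital homomorphism $\cZ \to r (N^{\dt})$.
\end{prp}

\begin{proof}
Let $\psi$ be as in Proposition~\ref{P_Full}, and set $e = 1 - \psi (1)$. Corollary \ref{C_Cmp}(\ref{Cmp_t}) gives $t$ satisfying~(\ref{Eq_Sys}) with the invariant elements $f = h_0 (e)$ and $v = h_1 (e)$. Applying the function $\lambda \mapsto 1 - h_1 (1 - \lambda)$ to $\psi$ gives an order zero map $\psi'$ with $1 - \psi' (1) = v$. Given $\sm$ and $\ep$, apply Proposition~\ref{P_Cr}, and use Lemma~\ref{L_Merge} to combine the $n$ successive copies of $\psi'$ into an order zero map $\Psi \colon M_2 \to N^{\dt}$ with $1 - \Psi (1) = V$. Now use the diagonal argument, and pass to $R = r (N^{\dt})$. We get a c.p.c.\ order zero map $\Psi \colon M_2 \to R$ and $s \in R$ such that
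\[
V = 1 - \Psi (1) \qquad \text{satisfies} \qquad s^* s = V^2 \quad \text{and} \quad V s = 0.
\]

Take three successive copies $(\Psi_j, V_j, s_j)$ of these. Combine $\Psi_1$ and $\Psi_2$ into a map $\Psi_0$ with $1 - \Psi_0 (1) = V_0 = V_1 V_2$. The elements $s_1 V_2$ and $V_1 s_2$ have absolute value $V_0$, have orthogonal ranges, and are annihilated on the left by~$V_0$. So there is $c \geq 0$, in the algebra generated by the first two copies, with $\Psi_0 (1) c = c$ and $2 [V_0] \leq [c]$. Set $b_0 = \sum_{i = 1}^2 \Psi_0 (e_{1, i}) c \Psi_0 (e_{i, 1})$. Then $\Psi_0 (e_{1, 1}) b_0 = b_0$ and $[c] \leq 2 [b_0]$, so $2 [V_0] \leq 2 [b_0]$. The same construction in the third copy, starting from $s_3 s_3^*$, gives $b_3$ with $[V_3] \leq 2 [b_3]$ and $\Psi_3 (e_{1, 1}) b_3 = b_3$. In particular, $2 [b_3] \leq [1]$. These relations hold in commuting subalgebras, so they can be multiplied:
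\[
[V_0 V_3] \leq 2 [V_0 b_3] \leq 2 [b_0 b_3] \leq [b_0].
\]
Combine $\Psi_0$ and $\Psi_3$, in this order, into a map~$\Phi$. Then $1 - \Phi (1) = V_0 V_3$ and $\Phi (e_{1, 1}) b_0 = b_0$. So $1 - \Phi (1) \precsim (\Phi (e_{1, 1}) - \frac{1}{2})_{+}$, and Theorem \ref{T_Z}(\ref{Z_RW}) gives a unital homomorphism $Z_{2, 3} \to R$. Take infinitely many successive copies of it, and apply Theorem \ref{T_Z}(\ref{Z_DT}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T_Main}]
Taking crossed products shows that (\ref{M_Eq}) implies~(\ref{M_CP}). Since $A^{\af}$ is a corner of the crossed product, (\ref{M_CP}) implies~(\ref{M_Fix}).

Assume~(\ref{M_Fix}). If a row $a$ over ${\widetilde{A}}$ transforms under $G$ by right multiplication by $\pi$, then $a u_{\pi}^*$ has entries in~$C$. So the products of elements of $C$ and $C (G)$ span a dense subspace of ${\widetilde{A}}$. A sequence $(x_k)$ representing an element of $N^{\dt}$ asymptotically commutes, along $\omega$, with $C$ and with all the $u_{\pi}$, and hence with ${\widetilde{A}}$. Therefore $(q x_k q)$ is a sequence in $B^{+} = B + {\mathbb{C}} q$ which asymptotically commutes with~$A$. Since $B$ contains an approximate identity for $A$, Proposition~\ref{P_Z} gives a unital homomorphism
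\[
\ph \colon \cZ \to \big( (B^{+})_{\omega} \cap A' \big) \big/ \{ x \colon x A = 0 \}.
\]

We finish with the usual intertwining argument (\cite{TW}, Section~2; see~\cite{Sz1} for the equivariant theory). Choose unitaries in the identity component of the unitary group of $\cZ \otimes \cZ$ which approximately conjugate $1 \otimes z$ to $z \otimes 1$ for $z \in \cZ$. Their images under $\ph \otimes \id$ lift to unitaries in $(B^{+} \otimes \cZ)_{\omega} \cap (A \otimes 1)'$. Thus there are unitaries in $B^{+} \otimes \cZ$ which almost commute with any given finite subset of $A \otimes 1$, and which almost conjugate any given finite subset of $A \otimes \cZ$ into $A \otimes 1$. The intertwining argument produces an isomorphism $A \to A \otimes \cZ$ of the form $a \mapsto \lim_k U_k (a \otimes 1) U_k^*$, where each $U_k$ is a product of such unitaries. The $U_k$ are fixed by $\af \otimes \id_{\cZ}$, so this isomorphism is equivariant.
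\end{proof}

\section{Consequences and open problems}\label{S_App}

In this section, $G$ is a second countable compact group and $\af \colon G \to \Aut (A)$ is an action on a separable C*-algebra. The first corollary is immediate from Theorem \ref{T_Main}(\ref{M_Eq}).

\begin{cor}\label{C_Sub}
Suppose $A$ is exact and $A^{\af}$ is $\cZ$-stable. For every closed subgroup $H \subseteq G$, the fixed point algebra and the crossed product of $\af |_H$ are $\cZ$-stable. In particular, $A$ is $\cZ$-stable.
\end{cor}

For nuclear algebras, we can combine Theorem~\ref{T_Main} with two recent results. A separable nuclear C*-algebra is $\cZ$-stable if and only if it has finite nuclear dimension and no nonzero elementary ideal subquotient, and its nuclear dimension is then at most one~\cite{OA3}. It is $\cZ$-stable if its Cuntz semigroup is almost unperforated and fully almost divisible in the sense of~\cite{OA2}. We get the following equivariant Toms-Winter theorem.

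\begin{cor}\label{C_TW}
Suppose $A$ is nuclear. Then $\af$ is equivariantly $\cZ$-stable if and only if $A^{\af}$ has finite nuclear dimension and no nonzero elementary ideal subquotient. This is the case if the Cuntz semigroup of $A^{\af}$ is almost unperforated and fully almost divisible. When these conditions hold, $A$ and $C^* (G, A, \af)$ have nuclear dimension at most one.
\end{cor}

Next, we strengthen the $\cZ$-stability theorem of~\cite{MP} and add its converse.

\begin{cor}\label{C_TRP}
Suppose $A$ is simple, unital, nuclear, and infinite dimensional, and $\af$ has the tracial Rokhlin property with comparison (\cite{MP}, Definition~2.4). Then $A$ is $\cZ$-stable if and only if $A^{\af}$ is $\cZ$-stable, and if and only if $\af$ is conjugate to $\af \otimes \id_{\cZ}$.
\end{cor}

\begin{proof}
If $A$ is $\cZ$-stable, so is $A^{\af}$, by Theorem~4.19 of~\cite{MP}. The rest follows from Theorem~\ref{T_Main}.
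\end{proof}

The last corollary uses the fact that saturation is not needed in Theorem~\ref{T_Main}.

\begin{cor}\label{C_CP}
Let $D$ be a separable exact $\cZ$-stable C*-algebra, and let $X$ be a countably generated C*-correspondence over~$D$. Then the Toeplitz algebra ${\mathcal{T}}_X$ and the Cuntz-Pimsner algebra ${\mathcal{O}}_X$ are $\cZ$-stable, and their gauge actions are equivariantly $\cZ$-stable.
\end{cor}

\begin{proof}
By~\cite{Ka}, ${\mathcal{T}}_X$ is exact, and its fixed point algebra is a direct limit of iterated extensions of the algebras $K (X^{\otimes k})$ for $k \geq 0$. Each of these is stably isomorphic to an ideal of~$D$. By Theorem \ref{T_Z}(\ref{Z_Perm}), the fixed point algebras of ${\mathcal{T}}_X$ and of its quotient ${\mathcal{O}}_X$ are $\cZ$-stable. Apply Theorem~\ref{T_Main}.
\end{proof}

\begin{pbm}
Does Theorem~\ref{T_Main} hold without exactness?
\end{pbm}

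Since quasitraces need not be traces~\cite{OA4}, we do not expect Lemma~\ref{L_HT} to hold in general. It does hold if $A^{\af}$ is ${\mathcal{O}}_{\infty}$-stable, because the proof of Lemma~\ref{L_Iota} then gives a unital copy of ${\mathcal{O}}_{\infty}$ in~$F$. In that case, $\af$ is conjugate to $\af \otimes \id_{\cZ}$ whether or not $A$ is exact.

The estimate~(\ref{Eq_Poly}) depends on polynomial growth, and not just on amenability.

\begin{pbm}
Does Theorem~\ref{T_Main} hold for all coamenable compact quantum groups of Kac type?
\end{pbm}

\end{document}
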